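\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\zb}{\boldsymbol z}
\newcommand{\Gb}{\boldsymbol\Gamma}
\newcommand{\Il}{\mathcal I_\bla}
\newcommand{\Fla}{\mathcal F_\bla}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\glnt}{\mathfrak{gl}_N[t]}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rdet}{rdet}

\begin{document}

\title[Flag varieties and Bethe algebras by interpolation]
{Cohomology of a flag variety and the Bethe algebra: a proof by interpolation}
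\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rim\'anyi, Schechtman, Tarasov and Varchenko identified the equivariant
cohomology $H^*_{GL_n}(\Fla,\C)$ of a partial flag variety with the Bethe
algebras $\B^\infty(\V^\pm_\bla)$, and the modules $\V^\pm_\bla$ with its
regular representation. We derive this theorem, for both signs at once, from
one Lagrange interpolation formula. The same formula proves their second main
result, the nondegeneracy of the Shapovalov pairing. Schubert calculus,
localization and Poincar\'e duality are not used.
\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonians of the $\gln$ Gaudin model generate a commutative subalgebra
$\B^K$ of $U(\glnt)$, called the Bethe algebra, see \cite{T}, \cite{MTV}.
Here $K\in\C^N$ is a parameter. When $K$ tends to infinity, the leading terms
of the Hamiltonians generate an algebra $\B^\infty$. For a given
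$\glnt$-module, one would like to recognize the images of these algebras as
rings coming from geometry.

Let $\V^+$ and $\V^-$ be the spaces of symmetric and antisymmetric
$(\C^N)^{\otimes n}$-valued polynomials in $z_1,\dots,z_n$. Rim\'anyi,
Schechtman, Tarasov and Varchenko proved that $\B^\infty$ acts on a weight
subspace $\V^\pm_\bla$ as the equivariant cohomology
$H_\bla=H^*_{GL_n}(\Fla,\C)$ of a partial flag variety acts on itself
\cite[Theorem 3.3]{RSTV}. Their proof matches $H_\bla$, $\V^+_\bla$ and
$\V^-_\bla$, one after another, with a ring of partially symmetric polynomials.
Using localization and Poincar\'e duality, they then showed that $\V^+$ and
$\V^-$ become dual to each other modulo symmetric polynomials of positive
degree \cite[Theorem 3.4]{RSTV}.

In this paper we obtain both theorems from one identity,
\[
x\,=\,\sum_k\,\Sc\bigl(x,i^\mp_\bla(g_k)\bigr)\,i^\pm_\bla(f_k).
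\]
Here $\Sc$ is the Shapovalov form, $i^\pm_\bla$ are the maps from $H_\bla$ to
the two modules, and $f_k,g_k\in H_\bla$ come from expanding a product of
linear factors. The identity is checked by looking at which factors vanish.
It writes down a preimage of $x$ under $i^\pm_\bla$, which is the main point of
the first theorem. It also recovers $x$ from its pairings with the opposite
module, which is the second theorem.

The product in question is well known. For $N=2$ it gives the symmetric
Lagrange interpolation of Chen and Louck \cite{CL}, see also \cite{KSV}. For
any $N$ the corresponding basis over the field of rational functions is used in
\cite[Section 4.2]{RTV}. Such products represent diagonals of flag bundles, see
\cite{F}, \cite{G}, and the idea of reading generators of a cohomology ring off
the diagonal is taken from Ellingsrud and Str\o mme \cite{ES}. Our contribution
is to apply this idea directly to the pair $\V^+,\V^-$, where it needs no
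geometry.

\medskip
In Section \ref{sec alg} we define the modules and compute $\B^\infty$.
Section \ref{sec coh} contains the identity, Lemma \ref{lem key}, and the two
results, Theorems \ref{thm main} and \ref{thm shap}. In Section \ref{sec rel}
we compare the proof with the earlier ones.

\section{Current algebra $\glnt$ and its Bethe subalgebra}
\label{sec alg}

\subsection{Symmetric polynomials}
\label{sec sym}
Let $\zb=(z_1,\dots,z_n)$ and $D=\prod_{a<b}(z_b-z_a)$. Let $\C[\zb]^+$ be the
algebra of symmetric polynomials and $\sigma_1,\dots,\sigma_n$ the elementary
ones. We use two classical facts. First, $\C[\zb]^+$ is generated by the
$\sigma_s$ and hence, by Newton's identities, by the power sums. Second, an
antisymmetric polynomial vanishes on the hyperplanes $z_a=z_b$ and hence lies
in $D\,\C[\zb]^+$.

\subsection{The modules $\V^\pm$}
Let $e_{ij}\in\gln$ be the matrix units, acting on $V=\C^N$ with standard basis
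$v_1,\dots,v_N$. Let $\bla\in\Z^N_{\geq0}$, $\la_1+\dots+\la_N=n$. Write $\Il$
for the set of ordered partitions $I=(I_1,\dots,I_N)$ of $\{1,\dots,n\}$ with
$|I_i|=\la_i$. Let $v_I\in V^{\otimes n}$ be the tensor monomial with $v_i$ in
the positions belonging to $I_i$. These monomials form a basis of the subspace
of weight $\bla$.

An element $g\otimes t^r$ of $\glnt=\gln\otimes\C[t]$ acts on
$V^{\otimes n}\otimes\C(\zb)$ as $\sum_a z_a^r\,g^{(a)}$, where $g^{(a)}$ is
$g$ applied to the $a$-th factor. In particular,
\begin{equation}
\label{cartan}
(e_{ii}\otimes t^r)(v_I\otimes f)\,=\,v_I\otimes\Bigl(\sum_{a\in I_i}z_a^r\Bigr)f .
\end{equation}
This action commutes with multiplication by functions of $\zb$ and with the
$S_n$-action
$w(v_I\otimes f)=v_{w(I)}\otimes f(z_{w(1)},\dots,z_{w(n)})$.
Let $\V^+$ and $\V^-$ be the invariants and antiinvariants of $S_n$ in
$V^{\otimes n}\otimes\C[\zb]$, and $\V^\pm_\bla$ their subspaces of weight
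$\bla$. Set
\[
M^+_\bla=\V^+_\bla,\qquad M^-_\bla=\tfrac1D\V^-_\bla .
\]
Thus an $S_n$-invariant rational function $x$ of weight $\bla$ lies in
$M^+_\bla$ exactly when $x$ is a polynomial, and in $M^-_\bla$ exactly when
$Dx$ is a polynomial. Both spaces are $\C[\zb]^+$-modules.

The Shapovalov form is
$\Sc\bigl(\sum v_I\otimes x_I,\sum v_I\otimes y_I\bigr)=\sum x_Iy_I$.
For $x\in\V^+$ and $y\in\V^-$ the polynomial $\Sc(x,y)$ is antisymmetric.
Therefore
\begin{equation}
\label{values}
\Sc(M^\pm_\bla,M^\mp_\bla)\,\subset\,\C[\zb]^+ .
\end{equation}

\subsection{The algebra $\B^\infty$}
Put $e_{ij}(u)=\sum_{r\geq0}(e_{ij}\otimes t^r)u^{-r-1}$ and $\partial=d/du$.
The generators $B^K_{ij}\in U(\glnt)$ of $\B^K$ are defined by
\[
\D^K=\rdet\bigl(\delta_{ab}(\partial-K_a)-e_{ba}(u)\bigr)_{a,b=1}^N
=\partial^N+\sum_{i=1}^N\sum_{j\geq0}B^K_{ij}\,u^{-j}\,\partial^{N-i},
\]
where $\rdet(c_{ab})=\sum_{w\in S_N}(-1)^w c_{1w(1)}\cdots c_{Nw(N)}$.
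Let all $K_a$ and all ratios $K_a/K_{a+1}$ tend to infinity. If $B^K_{ij}$
equals a monomial in $K$ times $b+o(1)$, with $b\ne0$ independent of $K$, then
$b$ is called its leading term. By definition, $\B^\infty$ is the unital
algebra generated by the leading terms. Its image in $\End(M)$, for an
invariant subspace $M$ of a module, is denoted by $\B^\infty(M)$.

The following is Lemma 2.2 of \cite{RSTV}. We supply the computation behind it.

\begin{lem}
\label{lem lim}
The elements $e_{ii}\otimes t^r$, $1\leq i\leq N$, $r\geq0$, generate the
unital algebra $\B^\infty$.
\end{lem}

\begin{proof}
Regard $\D^K$ as a polynomial in $K_1,\dots,K_N,\partial$, with $\partial$
written on the right. A permutation $w\ne1$ picks at most $N-2$ diagonal
entries. So, up to terms of total degree at most $N-2$, the operator $\D^K$
equals
\[
\prod_a(\partial-K_a)\,-\,\sum_m e_{mm}(u)\prod_{a\ne m}(\partial-K_a).
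\]
Hence $B^K_{i,r+1}$ has degree $i-1$ in $K$, and the coefficient of
$K_1\cdots K_{i-1}$ in it is $(-1)^i\sum_{m\geq i}e_{mm}\otimes t^r$. Each
$K_a$ occurs in only one matrix entry, so all other monomials are squarefree of
degree at most $i-1$, and therefore are $o(K_1\cdots K_{i-1})$. Thus this
coefficient is the leading term. These leading terms have the same span as the
$e_{ii}\otimes t^r$, while the $B^K_{i0}$ are scalars.
\end{proof}

\section{Equivariant cohomology and interpolation}
\label{sec coh}

\subsection{The algebra $H_\bla$}
Let $\Fla$ be the variety of flags $0=F_0\subset\dots\subset F_N=\C^n$ with
$\dim F_i/F_{i-1}=\la_i$. Let $\Gamma_i=\{\gamma_{i1},\dots,\gamma_{i\la_i}\}$
be the Chern roots of $F_i/F_{i-1}$. Write $\Gb=(\Gamma_1,\dots,\Gamma_N)$ and
$S_\bla=S_{\la_1}\times\dots\times S_{\la_N}$. As in \cite{RSTV}, the theorem
is stated in terms of the standard Borel presentation
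\begin{equation}
\label{borel}
H_\bla=H^*_{GL_n}(\Fla,\C)=\bigl(\C[\zb]^+\otimes\C[\Gb]^{S_\bla}\bigr)\big/
\bigl\langle\sigma_s(\zb)-\sigma_s(\Gb),\ s=1,\dots,n\bigr\rangle .
\end{equation}
The relations eliminate $\zb$, so every class is represented by a polynomial
$h(\Gb)\in\C[\Gb]^{S_\bla}=\bigotimes_i\C[\Gamma_i]^{S_{\la_i}}$.
In particular, the power sums $p_{ir}=\sum_j\gamma_{ij}^r$ generate $H_\bla$.

For $I\in\Il$, let $h\mapsto h(\zb_I)$ be the substitution
$\Gamma_i=\{z_a\mid a\in I_i\}$, $i=1,\dots,N$. It kills the relations, so it
is a homomorphism of $\C[\zb]^+$-algebras $H_\bla\to\C[\zb]$. Put
\begin{gather*}
R_I=\prod_{i<j}\ \prod_{a\in I_i,\,b\in I_j}(z_b-z_a),\\
i^+_\bla(h)=\sum_{I\in\Il}v_I\otimes h(\zb_I),\qquad
i^-_\bla(h)=\sum_{I\in\Il}v_I\otimes\frac{h(\zb_I)}{R_I}.
\end{gather*}
The group $S_n$ permutes the terms of each sum, and $R_I$ divides $D$. So we
obtain $\C[\zb]^+$-linear maps $i^\pm_\bla:H_\bla\to M^\pm_\bla$.

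\subsection{Interpolation formula}
Take a second copy $\Gb'$ of the variables $\Gb$. The following product is
symmetric in each $\Gamma_i$ and in each $\Gamma'_j$, so it expands as a finite
sum
\begin{equation}
\label{kernel}
Q(\Gb,\Gb')=\prod_{i<j}\ \prod_{\gamma\in\Gamma_i,\,\gamma'\in\Gamma'_j}
(\gamma'-\gamma)=\sum_k f_k(\Gb)\,g_k(\Gb'),
\qquad f_k,g_k\in\C[\Gb]^{S_\bla}.
\end{equation}
Any such expansion will do.

\begin{lem}
\label{lem key}
For either sign and every $x\in M^\pm_\bla$,
\begin{equation}
\label{key}
x\,=\,\sum_k\,\Sc\bigl(x,i^\mp_\bla(g_k)\bigr)\,i^\pm_\bla(f_k).
\end{equation}
\end{lem}

\begin{proof}
Let $x=\sum_Lv_L\otimes x_L$. For the upper and lower signs, the coefficient of
$v_I$ on the right is, respectively,
\[
\sum_{L\in\Il}x_L\,\frac{Q(\zb_I,\zb_L)}{R_L}
\qquad\text{and}\qquad
\sum_{L\in\Il}x_L\,\frac{Q(\zb_I,\zb_L)}{R_I}.
\]
If $Q(\zb_I,\zb_L)\ne0$, then $I_i\cap L_j=\varnothing$ for all $i<j$. Hence
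$I_1\cup\dots\cup I_i\subset L_1\cup\dots\cup L_i$ for all $i$. These sets have
equal size, so $L=I$. Since $Q(\zb_I,\zb_I)=R_I$, both sums equal $x_I$.
\end{proof}

\subsection{$H_\bla$ as a Bethe algebra}
We can now prove Theorem 3.3 of \cite{RSTV}. The regular representation of
$H_\bla$ is $H_\bla$ acting on itself by multiplication.

\begin{thm}
\label{thm main}
\strut
\begin{enumerate}
\item[(i)] There are algebra isomorphisms
$\xi^\pm_\bla:\B^\infty(\V^\pm_\bla)\to H_\bla$ sending
$e_{ii}\otimes t^r|_{\V^\pm_\bla}$ to $\sum_{j=1}^{\la_i}\gamma_{ij}^r$.
\item[(ii)] The map $i^+_\bla$ is bijective. Together with $\xi^+_\bla$ it
turns the $\B^\infty(\V^+_\bla)$-module $\V^+_\bla$ into the regular
representation of $H_\bla$.
\item[(iii)] The map $i^-_\bla$ is bijective. Together with $\xi^-_\bla$ it
turns the $\B^\infty(\frac1D\V^-_\bla)$-module $\frac1D\V^-_\bla$ into the
regular representation of $H_\bla$.
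\end{enumerate}
\end{thm}

Here $\B^\infty(\V^-_\bla)$ and $\B^\infty(\frac1D\V^-_\bla)$ are identified
through multiplication by $D$, which commutes with $\glnt$.

\begin{proof}
The map $i^\pm_\bla$ is injective, because $h(\zb_I)$ is the polynomial
$h(\Gb)$ with its variables renamed. It is surjective, because by
\eqref{values} and \eqref{key} every $x\in M^\pm_\bla$ is the image of
\begin{equation}
\label{inverse}
\sum_k\,\Sc\bigl(x,i^\mp_\bla(g_k)\bigr)\,f_k\,\in\,H_\bla .
\end{equation}
By \eqref{cartan},
\[
(e_{ii}\otimes t^r)\,i^\pm_\bla(h)\,=\,i^\pm_\bla(p_{ir}h).
\]
The $e_{ii}\otimes t^r$ generate $\B^\infty$ by Lemma \ref{lem lim}, and the
$p_{ir}$ generate $H_\bla$. So conjugation by $i^\pm_\bla$ carries
$\B^\infty(M^\pm_\bla)$ isomorphically onto the algebra of all multiplication
operators on $H_\bla$, which is $H_\bla$ itself. This isomorphism is
$\xi^\pm_\bla$, and all three parts follow.
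\end{proof}

\begin{example}
Let $\bla=(1,1)$, so that $Q=\gamma'_{21}-\gamma_{11}$. For
$x=v_1\otimes v_2\otimes p(z_1,z_2)+v_2\otimes v_1\otimes p(z_2,z_1)\in\V^+_\bla$,
the preimage \eqref{inverse} is the two-point Lagrange polynomial
\[
p(z_1,z_2)\,\frac{z_2-\gamma_{11}}{z_2-z_1}
+p(z_2,z_1)\,\frac{z_1-\gamma_{11}}{z_1-z_2}.
\]
\end{example}

\subsection{Shapovalov pairing}
Let $J=\langle\sigma_1,\dots,\sigma_n\rangle\subset\C[\zb]^+$, $J^+=J\V^+$ and
$J^-=\frac1DJ\V^-$. The next statement is Theorem 3.4 of \cite{RSTV}.

\begin{thm}
\label{thm shap}
The pairing
$(\V^+/J^+)\otimes\bigl(\frac1D\V^-/J^-\bigr)\to\C[\zb]^+/J=\C$
induced by $\Sc$ is nondegenerate.
\end{thm}

\begin{proof}
The two spaces are the direct sums over $\bla$ of the quotients
$M^\pm_\bla/JM^\pm_\bla$, and different weights are orthogonal. By \eqref{key},
each quotient is spanned by the finitely many vectors $i^\pm_\bla(f_k)$. If
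$x\in M^\pm_\bla$ and $\Sc(x,M^\mp_\bla)\subset J$, then all coefficients in
\eqref{key} lie in $J$, so $x\in JM^\pm_\bla$.
\end{proof}

\section{Relations with earlier proofs}
\label{sec rel}

In \cite{RSTV} the bijectivity of $i^\pm_\bla$ rests on three identifications
with $\C[\zb]^{S_\bla}$. For $H_\bla$ it is quoted from Schubert calculus. For
$\V^+_\bla$ it comes from describing the coordinates of an invariant vector.
For $\frac1D\V^-_\bla$ the argument is said to be similar and is omitted; there
one must also separate the Vandermonde factors of the blocks from $D$.
Theorem \ref{thm shap} is then deduced with three topological inputs: the
Atiyah--Bott formula, the equality $H_\bla/JH_\bla=H^*(\Fla,\C)$, and
Poincar\'e duality. The Yangian analogue of Theorem \ref{thm main} in
\cite{GRTV} also passes through partially symmetric polynomials. So does the
recent treatment of $\V^+\cong S^n(V[t])$ in the proof of
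\cite[Lemma 4.5]{KM}.

In the present proof neither module has to be described beforehand. Each one
supplies the coefficients for expanding vectors of the other, and
Lemma \ref{lem key} replaces both descriptions and all three topological
inputs. For $\V^+_\bla$ taken alone, the earlier argument is about as short as
ours. The saving is that one computation covers both signs and both theorems.

The presentation \eqref{borel}, Lemma \ref{lem lim} and the final comparison of
generators are common to this proof and that of \cite{RSTV}. The only other
inputs here are the two facts of Section \ref{sec sym}. They cannot be avoided,
since for $N=1$ Theorem \ref{thm main} says precisely that the power sums
generate $\C[\zb]^+$ and that $\V^-=D\,\C[\zb]^+$.

\begin{thebibliography}{GRTV}

\bibitem[CL]{CL} W.\,Y.\,C.\,Chen, J.\,D.\,Louck,
{\it Interpolation for symmetric functions},
Adv. Math. {\bf 117} (1996), 147--156

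\bibitem[ES]{ES} G.\,Ellingsrud, S.\,A.\,Str\o mme,
{\it Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$},
J. Reine Angew. Math. {\bf 441} (1993), 33--44

\bibitem[F]{F} W.\,Fulton,
{\it Flags, Schubert polynomials, degeneracy loci, and determinantal formulas},
Duke Math. J. {\bf 65} (1992), 381--420

\bibitem[G]{G} W.\,Graham,
{\it The class of the diagonal in flag bundles},
J. Differential Geom. {\bf 45} (1997), 471--487

\bibitem[GRTV]{GRTV} V.\,Gorbounov, R.\,Rim\'anyi, V.\,Tarasov, A.\,Varchenko,
{\it Quantum cohomology of the cotangent bundle of a flag variety as a Yangian
Bethe algebra}, J. Geom. Phys. {\bf 74} (2013), 56--86; {\tt arXiv:1204.5138}

\bibitem[KM]{KM} A.\,Khoroshkin, I.\,Makedonskyi,
{\it Generalized parabolic Demazure modules and the $N!/2$-conjecture for
two-row diagrams}, Preprint (2026), {\tt arXiv:2611.02749}

\bibitem[KSV]{KSV} T.\,Krick, A.\,Szanto, M.\,Valdettaro,
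{\it Symmetric interpolation, exchange lemma and Sylvester sums},
Preprint (2015), {\tt arXiv:1503.00607}

\bibitem[MTV]{MTV} E.\,Mukhin, V.\,Tarasov, A.\,Varchenko,
{\it Bethe eigenvectors of higher transfer matrices},
J. Stat. Mech. (2006), no.\;8, P08002

\bibitem[RSTV]{RSTV} R.\,Rim\'anyi, V.\,Schechtman, V.\,Tarasov, A.\,Varchenko,
{\it Cohomology of a flag variety as a Bethe algebra},
Funct. Anal. Appl. {\bf 45} (2011), no.\;4; {\tt arXiv:1102.0816}

\bibitem[RTV]{RTV} R.\,Rim\'anyi, V.\,Tarasov, A.\,Varchenko,
{\it Partial flag varieties, stable envelopes and weight functions},
Quantum Topol. {\bf 6} (2015), 333--364; {\tt arXiv:1212.6240}

\bibitem[T]{T} D.\,Talalaev,
{\it Quantization of the Gaudin system},
Preprint (2004), {\tt hep-th/0404153}

\end{thebibliography}
\end{document}
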